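\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\BA}{\textsf{BA}}
\newcommand{\EA}{\textsf{EA}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\upd}[2]{\widetilde{#1}\{#2\}}
\newcommand{\fl}[2]{#1\langle #2\rangle}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\mk}[1]{\lceil #1\rceil}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\INC}{\mathtt{INC}}
\newcommand{\DECJ}{\mathtt{DECJ}}
\newcommand{\HALT}{\mathtt{HALT}}

\begin{document}

\title{Short Proofs for Adaptable Processes}
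\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Adaptable processes}, introduced by Bravetti, Di Giusto, P\'erez, and
Zavattaro, are located processes that can be rewritten while they run. Those
authors determined which of two verification problems, \emph{bounded} and
\emph{eventual adaptation}, are decidable in each of six variants of their
calculus. We give a simpler proof of the entire classification. The
decidability results for bounded adaptation follow from one observation:
deleting nodes from the forest of a process commutes with reduction. This
bounds the size of witnesses, so that exhaustive search can replace the
symbolic computation of predecessors. All the undecidability results follow
from one encoding of Minsky machines, with one correctness proof, by varying
the implementation of a register. The remaining case needs a Petri net with
three kinds of transitions.
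\end{abstract}

\maketitle

\section{Introduction}

Process calculi differ in what they allow a computation to change. In
CCS~\cite{Mil89} interaction advances the state of the participants; in the
$\pi$-calculus~\cite{MPW92} it also changes their links; in the Ambient
calculus~\cite{CG00} it rearranges a hierarchy of locations. The calculus $\E$
of Bravetti, Di Giusto, P\'erez, and Zavattaro~\cite{BDPZ12} lets a single
interaction seize a running process and then erase it, copy it, or place it in
a new context. The main result of~\cite{BDPZ12} says how much of this power is
compatible with automatic verification. The present paper gives a simpler proof
of that result.

\subsection*{The Calculus of Adaptable Processes}
The calculus adds two constructs to CCS without restriction and relabeling. A
\emph{location} $a[Q]$ names a running process $Q$ without hindering its
communications. An \emph{update prefix} $\upd aU$ replaces such a location by
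the pattern $U$, in which each hole $\bullet$ receives a copy of $Q$. Patterns
are arbitrary in $\E^1$, have no holes behind prefixes in $\E^2$, and have
exactly one hole, not behind a prefix, in $\E^3$. Each family has a
\emph{dynamic} variant (subscript $d$) and a \emph{static} one (subscript $s$),
in which updates must preserve the nesting of locations.

\subsection*{Verification Problems}
A system $P$ is run together with any number of copies of processes from a
finite set $M$ of modifications, and a distinguished action signals an error.
\emph{Bounded adaptation} (\BA) requires that no computation have $k$
consecutive error states. \emph{Eventual adaptation} (\EA) requires that no
infinite computation remain in error states from some point on.

\subsection*{Contributions}
We prove the following theorem in full.

\begin{thm}[Bravetti, Di Giusto, P\'erez, and Zavattaro]\label{t:main}
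The status of \BA{} and \EA{} is as given in Table~\ref{tab:main}. The
undecidability results hold already for $M=\emptyset$ and, in the case of \BA,
for each fixed $k\ge1$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c}
 & Dynamic topology & Static topology\\ \hline\hline
$\E^1$ & \BA{} undec / \EA{} undec & \BA{} undec / \EA{} undec\\ \hline
$\E^2$ & \BA{} dec / \EA{} undec & \BA{} dec / \EA{} undec\\ \hline
$\E^3$ & \BA{} dec / \EA{} undec & \BA{} dec / \EA{} dec
\end{tabular}
\medskip
\caption{The classification of \cite{BDPZ12}.}\label{tab:main}
\end{table}

No result of \cite{BDPZ12} is used. Apart from Dickson's lemma, Euler circuits,
and linear programming, we rely on the same three classical theorems as that
paper: those of Minsky, Kruskal, and Karp and Miller. The simplifications are
as follows.
\begin{enumerate}[(1)]
\item For \BA, the proof in \cite{BDPZ12} establishes monotonicity, constructs
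a basis of predecessors by a six-case analysis, adapts it to consecutive errors
and to the copies of $M$, and translates static processes into dynamic ones. We
prove one commutation lemma (Lemma~\ref{l:restrict}). It yields monotonicity
and a size bound, after which everything is done by enumeration. Both
topologies are instances of the same argument.
\item For undecidability, \cite{BDPZ12} has three encodings, each with its own
soundness and completeness proof. We have one (Proposition~\ref{p:enc}). Each
calculus only has to supply a register with three operations.
\item For \EA{} in $\E^3_s$, we keep the idea of the Petri net of
\cite{BDPZ12}, with three transition schemata instead of nine and no control
places. We also replace a final step of that proof which is not valid as stated
(see Section~\ref{s:rw}).
\end{enumerate}

\subsection*{Structure of the paper}
Sections~\ref{s:calc} and~\ref{s:prop} recall the calculus and the two
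problems, and Section~\ref{s:prel} provides the background.
Sections~\ref{s:e1}, \ref{s:e2}, and~\ref{s:e3} treat $\E^1$, $\E^2$, and
$\E^3$. Section~\ref{s:rw} discusses the origin of the ideas, and
Section~\ref{s:conc} closes the paper.

\section{The Calculus}\label{s:calc}

The notions in this section and the next are those of \cite{BDPZ12}.

\subsection{Syntax}
Processes and prefixes are given by
\[
P ::= a[P] \;\mid\; P\parallel P \;\mid\; \textstyle\sum_{i\in I}\pi_i.P_i
\;\mid\; {!\pi.P}
\qquad\qquad
\pi ::= a \;\mid\; \out a \;\mid\; \upd aU ,
\]
where $I$ is finite and the \emph{pattern} $U$ is built like a process, except
that a hole $\bullet$ may stand for a subprocess. What is written between the
braces of an update prefix belongs to that prefix, and is ignored when we speak
of the holes or locations of a surrounding term. We write $\fl UQ$ for the
result of putting $Q$ in every hole of $U$. The empty sum is $\nil$, trailing
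occurrences of $\nil$ are omitted, and $\prod^nP$ denotes $n$ parallel copies
of $P$. We treat $\parallel$ as associative and commutative with unit $\nil$;
this has no effect on behavior.

\begin{defi}[Variants]
In $\E^1_d$ all patterns are allowed. In $\E^2_d$ and $\E^3_d$ all patterns,
including nested ones, must follow the respective grammar
\[
U ::= P \mid a[U] \mid U\parallel U \mid \bullet
\qquad\text{and}\qquad
U ::= a[U] \mid U\parallel P \mid \bullet .
\]
The syntax of $\E^i_s$ is that of $\E^i_d$ with two restrictions, which also
apply inside patterns. No location occurs behind a prefix, and every update
prefix has the form $\upd a{a[U]\parallel A}$, where $A$ is a process without
locations.
\end{defi}

\subsection{Semantics}
A process is \emph{sequential} if it is a nonempty sum or a replication. A sum
\emph{offers} the pair $(\pi,R)$ for each of its summands $\pi.R$, and $!\pi.R$
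offers $(\pi,R\parallel{!\pi.R})$.

We view a process as a finite unordered forest. A location $a[Q]$ is a node
labeled $a$ with the forest $Q$ below it, a sequential process is a leaf
labeled by itself, and $\parallel$ is disjoint union. The \emph{shape} $\sh(P)$
is the forest that remains when the sequential leaves are deleted.

\begin{defi}[Reduction]
Let $C$ range over contexts built from parallel composition and locations, with
two slots that each occur once. The reductions are
\begin{align*}
C[S,S'] &\to C[R,R'] &&\text{if $S$ offers $(a,R)$ and $S'$ offers
$(\out a,R')$,}\\
C[S,a[Q]] &\to C[R,\fl UQ] &&\text{if $S$ offers $(\upd aU,R)$.}
\end{align*}
In the static calculi the second rule is subject to the \emph{static
condition}: $\sh(\fl UQ)=\sh(a[Q])$, and $Q$ has no locations if some hole of
$U$ is behind a prefix.
\end{defi}

These are exactly the $\tau$-transitions of the labeled semantics in
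\cite{BDPZ12}. Indeed, a derivation there has a single synchronization, whose
two premises only carry a label through parallel compositions and locations;
conversely, any two slots are separated by a parallel composition. Note that
\emph{a prefix cannot update a location that encloses it}. For either topology,
$\E^3$ is a subcalculus of $\E^2$, and $\E^2$ of $\E^1$.

\section{Correctness Properties}\label{s:prop}

Let $\alpha$ be an input or an output action, called a \emph{barb}. A process
\emph{exhibits} $\alpha$ if one of its leaves offers a pair $(\alpha,R)$. We
write $P\Downarrow^k_\alpha$ if $P\to^*Q_1\to\cdots\to Q_k$ with every $Q_i$
exhibiting $\alpha$, and $P\Downarrow^\omega_\alpha$ if there is an infinite
such sequence $Q_1\to Q_2\to\cdots$.

\begin{defi}[Adaptation problems]
A \emph{cluster} of $P$ and $M=\{P_1,\dots,P_q\}$ is a process
$P\parallel\prod^{m_1}P_1\parallel\cdots\parallel\prod^{m_q}P_q$ with
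$m_1,\dots,m_q\ge0$. Given $P$, $M$, $\alpha$, and $k\ge1$, problem \BA{} asks
whether no cluster satisfies $\Downarrow^k_\alpha$. Given $P$, $M$, and
$\alpha$, problem \EA{} asks whether no cluster satisfies
$\Downarrow^\omega_\alpha$.
\end{defi}

\begin{exa}\label{x:gap}
Take $P=e\parallel{!a}$, $M=\{\out a\}$, and the barb $e$. The cluster with $m$
copies of $\out a$ stops after $m$ reductions and exhibits $e$ throughout. So
\EA{} holds, although \BA{} fails for every $k$.
\end{exa}

\section{Preliminaries}\label{s:prel}

\subsection{Minsky machines}
A Minsky machine is a finite list of instructions, labeled by positive
integers, that act on registers holding natural numbers. Instruction
$\INC(r,j)$ increments $r$ and goes to $j$. Instruction $\DECJ(r,j,l)$
decrements $r$ and goes to $j$ if $r>0$, and goes to $l$ otherwise. Instruction
$\HALT$ stops the machine.

\begin{thm}[Minsky \cite{Min67}]\label{t:minsky}
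It is undecidable whether a machine with two registers $r_0,r_1$ halts when
started at label $1$ with both registers zero.
\end{thm}

Let $N$ be such a machine. We may assume that it has a single $\HALT$, at a
label $h\ne1$. Define a machine $N^\circ$ with a third register $r_2$ as
follows. Move the instruction at each label $i\neq h$ to a fresh label
$\hat\imath$, and put $\INC(r_2,\hat\imath)$ at $i$. Replace $\HALT$ by three
loops that empty the registers and restart:
\[
h:\DECJ(r_0,h,h')\qquad h':\DECJ(r_1,h',h'')\qquad h'':\DECJ(r_2,h'',1).
\]
Every configuration of $N^\circ$ starts a unique infinite run. Let
$\gamma_0=(1,0,0,0)$ be the initial configuration.

\begin{lem}\label{l:restart}
\begin{enumerate}[\upshape(1)]
\item The run of $N^\circ$ from $\gamma_0$ visits $h$ iff $N$ halts, and in
that case it is periodic.
\item If the registers stay bounded along the run of $N^\circ$ from some
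configuration, then $N$ halts.
\end{enumerate}
\end{lem}

\begin{proof}
Until it reaches $h$, the run from $\gamma_0$ is the run of $N$, with $r_2$
counting its steps. From any configuration at $h$, the three loops lead to
$\gamma_0$. This proves (1).

A run that visits $h$ only finitely often eventually stays outside the three
loops, since they terminate and are entered only through $h$. From then on
$r_2$ grows at every second step and never decreases. Hence a bounded run
visits $h$ infinitely often. It therefore passes through $\gamma_0$ and later
through $h$, and (1) applies.
\end{proof}

\subsection{Forests}
Consider finite unordered forests with labels in a finite set $\Lambda$, up to
isomorphism. For a set $X$ of nodes of $F$, the \emph{restriction} $F|X$ has
node set $X$, with the labels and the ancestor relation inherited from $F$.
Thus the children of a deleted node move up to take its place. We write
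$G\preceq F$ if $G$ is a restriction of $F$.

\begin{thm}[Kruskal \cite{Kru60}]\label{t:kruskal}
In every infinite sequence $F_0,F_1,\dots$ of forests over $\Lambda$ there are
$i<j$ with $F_i\preceq F_j$.
\end{thm}

The usual statement concerns trees and provides an injection that preserves
labels and nearest common ancestors. Such a map preserves and reflects
ancestry, so it is an isomorphism onto a restriction. For forests, add a root
with a fresh label.

\subsection{Petri nets}
A Petri net has finitely many places, an initial marking $m_0$, and finitely
many transitions $t=(m\Rightarrow m')$; markings are multisets of places,
written as vectors. Put $\mathit{pre}(t)=m$ and $\Delta(t)=m'-m$. Transition
$t$ can fire at any marking that dominates $\mathit{pre}(t)$, and adds
$\Delta(t)$ to it. We use the coverability graph in its standard form.

\begin{thm}[Karp and Miller \cite{KM69}; see also \cite{Rei85}]\label{t:km}
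From a Petri net one can compute a finite graph, whose vertices are vectors
over $\mathbb N\cup\{\omega\}$ indexed by places and whose edges are labeled by
transitions, such that:
\begin{enumerate}[\upshape(K1)]
\item $m_0$ is a vertex. A vertex $v$ has an outgoing $t$-edge iff
$v\ge\mathit{pre}(t)$, and every such edge ends in $v+\Delta(t)$, possibly with
further entries raised to $\omega$.
\item For every vertex $v$ and number $n$, some reachable marking agrees with
the finite entries of $v$ and is at least $n$ on the other places.
\end{enumerate}
\end{thm}

The next lemma is a variant of results of Valk and Jantzen~\cite{VJ85}; we
include its proof. A vector \emph{marks} a set $V$ of places if it is nonzero
at some place of $V$.

\begin{lem}\label{l:net}
Given a net, a set $\mathcal T$ of transitions, and a set $V$ of places, it is
decidable whether some infinite firing sequence from $m_0$ eventually uses only
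transitions in $\mathcal T$ and visits only markings that mark $V$.
\end{lem}

\begin{proof}
Call an edge of the graph \emph{good} if its label is in $\mathcal T$ and its
endpoints mark $V$. We claim that the sequence exists iff there is a nonempty
closed walk of good edges whose labels $t$ satisfy $\sum\Delta(t)\ge0$.

By (K1), a sequence $m_0,m_1,\dots$ as required is followed by a path
$v_0,v_1,\dots$ with $v_i\ge m_i$, whose edges are eventually good. Dickson's
lemma gives arbitrarily late $i<j$ with $v_i=v_j$ and $m_i\le m_j$, and hence
the walk. Conversely, along a closed walk the set of $\omega$-entries is
constant, so the finite entries change exactly by $\Delta$. Apply (K2) to its
first vertex with $n$ large. From the resulting marking the walk can be fired,
marking $V$ throughout. It ends in a marking that is at least as large, so it
can be repeated forever.

By Euler's theorem, the walk exists iff some nonempty connected set of good
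edges admits positive integer multiplicities that balance at each vertex and
give $\sum\Delta(t)\ge0$. These are finitely many linear feasibility problems.
\end{proof}

\section{Undecidability Results for $\E^1$}\label{s:e1}

We give the encoding that serves for all the negative results, and then its
first instance. The encoding is parametric in the implementation of registers.

\begin{defi}[Register kit]\label{d:kit}
A \emph{kit} provides, for each register $r$, processes $\Reg_r(n)$ that
represent the value $n$, and three nonempty sequences of prefixes $\inc_r$,
$\dec_r$, $\zero_r$. They use names private to $r$, and a register has no
reductions on its own. When one of the sequences runs in parallel with
$\Reg_r(n)$, after finitely many reductions it either gets stuck or
\emph{completes}, that is, consumes its last prefix. We require that:
\begin{enumerate}[\upshape(R1)]
\item $\inc_r$ completes, leaving a register with value $n+1$;
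\item $\dec_r$ completes, leaving value $n-1$, if $n>0$, and gets stuck if
$n=0$;
\item $\zero_r$ completes if $n=0$, and leaves value $0$ whenever it completes.
\end{enumerate}
The kit is \emph{exact} if $\zero_r$ always gets stuck when $n>0$.
\end{defi}

An inexact kit may thus pass a zero test by destroying the contents of a
register. To limit this, each increment consumes a token $\out b$ from a finite
budget, and each decrement returns one. Destroyed units are never refunded.
Given a kit, the encoding of $N$ is
\begin{align*}
\enc N={}&\out{p_0}\parallel{!p_0}.(\out b\parallel\out{p_0})\parallel
p_0.\out{p_1}\parallel p_h.(e\parallel\out{p_h})\parallel
\prod_r\Reg_r(0)\parallel\prod_i\enc{i:I_i},
\end{align*}
where $r$ ranges over the registers and $i:I_i$ over the instructions of
$N^\circ$, and
\begin{align*}
\enc{i:\INC(r,j)}&={!p_i}.b.\inc_r.\out{p_j},\\
\enc{i:\DECJ(r,j,l)}&={!p_i}.\big(\dec_r.(\out b\parallel\out{p_j})
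+\zero_r.\out{p_l}\big).
\end{align*}
The first three components choose the budget. The fourth, the \emph{flag}, can
release $e$ at label $h$. Since $\out e$ does not occur, $e$ is then exhibited
forever.

\begin{prop}\label{p:enc}
For every kit, $N$ halts iff $\enc N\Downarrow^\omega_e$. For an exact kit and
any $k\ge1$, also $N$ halts iff $\enc N\Downarrow^k_e$.
\end{prop}

\begin{proof}
A \emph{snapshot} of the configuration $(i,n_0,n_1,n_2)$ with budget $\beta$ is
the parallel composition of $\out{p_i}$, $\beta$ copies of $\out b$, registers
with values $n_0,n_1,n_2$, the replicated processes displayed above, and either
the flag or $e$. Its \emph{weight} is $\beta+n_0+n_1+n_2$.

A computation of $\enc N$ begins with reductions on $p_0$. Either these go on
forever, and $e$ is never exhibited, or they end in a snapshot of $\gamma_0$;
every budget is possible. In a snapshot only $\out{p_i}$ can start a reduction,
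and there is a single thread of control until the next $\out{p_j}$ is released.
By (R1)--(R3), the computation then either deadlocks or reaches another
snapshot by one of the following \emph{moves}.
\begin{enumerate}[(a)]
\item The flag is replaced by $e$, and nothing else changes. This is possible
iff $i=h$ and the flag is present.
\item A \emph{correct} move performs the step of $N^\circ$ and preserves the
weight. It is possible unless $I_i$ is an increment and $\beta=0$.
\item A \emph{wrong} move takes the zero branch on a positive register. It
empties that register and strictly decreases the weight. An exact kit has no
wrong moves.
\end{enumerate}

Suppose that $N$ halts. By Lemma~\ref{l:restart}(1), the run from $\gamma_0$ is
periodic and visits $h$. Choose as budget the largest sum of the registers on
this run. Correct moves can then follow the run forever, and move (a) can be
made at the first visit to $h$. So $\enc N\Downarrow^\omega_e$, and hence
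$\enc N\Downarrow^k_e$.

Conversely, an infinite computation that exhibits $e$ makes infinitely many
moves. The weight never increases, so finitely many of them are wrong, and at
most one is of type (a). From some point on the moves therefore form a run of
$N^\circ$ bounded by the weight, and $N$ halts by Lemma~\ref{l:restart}(2).
Finally, if the kit is exact and $e$ is ever exhibited, then $h$ was reached
from $\gamma_0$ by correct moves, and $N$ halts by Lemma~\ref{l:restart}(1).
\end{proof}

\begin{thm}\label{t:e1}
\BA{} and \EA{} are undecidable in $\E^1_s$ and in $\E^1_d$.
\end{thm}

\begin{proof}
Take the kit
\[
\Reg_r(n)=r[\,\underbrace{\out{u_r}.\cdots.\out{u_r}}_{n}.\,{!\out{z_r}}\,],
\quad \inc_r=\upd r{r[\out{u_r}.\bullet]},\quad \dec_r=u_r,\quad \zero_r=z_r .
\]
The increment adds one prefix to the chain. The register offers only
$\out{u_r}$ if $n>0$, and only the replicated $\out{z_r}$ if $n=0$. So the kit
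is exact. The encoding has static syntax, and the static condition always holds
because no location ever contains another. Apply Proposition~\ref{p:enc} and
Theorem~\ref{t:minsky}, with $M=\emptyset$.
\end{proof}

\section{(Un)decidability Results for $\E^2$}\label{s:e2}

\subsection{Decidability of Bounded Adaptation}
The proof has three steps:
\begin{enumerate}[(1)]
\item both variants of $\E^2$ are finite systems of rules on forests;
\item such rules commute with restriction, which bounds the size of witnesses;
\item given these bounds, exhaustive search decides \BA.
\end{enumerate}

\subsubsection*{Step (1): Rules on forests}

\begin{defi}[Forest system]
A \emph{forest system} consists of a finite set $\Lambda$ of labels and
finitely many rules $(\lambda,\mu)\Rightarrow(H,K)$. Here
$\lambda,\mu\in\Lambda$, and $H,K$ are forests over $\Lambda$ that may also
have holes as leaves. The rule applies at any two distinct nodes labeled
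$\lambda$ and $\mu$, neither an ancestor of the other, and gives the step
\[
C\big[\lambda[A],\mu[B]\big]\;\to\;C\big[\fl HA,\fl KB\big],
\]
where $A$ and $B$ are the forests below the two nodes.
\end{defi}

\begin{lem}\label{l:system}
Given $P$ and $M$ in $\E^2_d$ or in $\E^2_s$, one can compute a forest system
whose computations from the clusters are exactly those of the calculus, up to a
relabeling of locations.
\end{lem}

\begin{proof}
No hole is behind a prefix, so all sequential subterms of $P$ and $M$,
including those in patterns, are processes without holes. For $\E^2_d$, let
$\Lambda$ consist of these subterms and the location names that occur in $P$
and $M$. Take the rule $(S,S')\Rightarrow(R,R')$ whenever $S$ offers $(a,R)$
and $S'$ offers $(\out a,R')$. Take the rule $(S,a)\Rightarrow(R,U)$ whenever
$a\in\Lambda$ and $S$ offers $(\upd aU,R)$. These are the two reduction rules.

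For $\E^2_s$, label each location $a[Q]$ by its shape $\sh(a[Q])$ instead of
its name. Let $\Lambda$ consist of the sequential subterms and the shapes of
the locations of $P$ and $M$, and keep the communication rules. For a location
with label $\sigma=a[\sigma_0]$, the static condition reads
$\sh(\fl U{\sigma_0})=\sigma$. Whenever it holds and $S$ offers $(\upd aU,R)$,
take the rule $(S,\sigma)\Rightarrow(R,U^\sigma)$. Here $U^\sigma$ is $U$ with
each location labeled by the shape that it has in $\fl U{\sigma_0}$. These
shapes are subtrees of $\sigma$, so they lie in $\Lambda$. Continuations
contain no locations, and an update replaces a subtree by a forest of the same
shape. Hence after each step every location, whether old, copied, or new, is
still labeled by its own shape.
\end{proof}

From now on we work with \emph{all} forests over $\Lambda$, whether or not they
represent processes.

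\subsubsection*{Step (2): Restriction}
In a step $F\to F'$, each node of $F'$ either is \emph{new}, meaning that it
comes from $H$ or $K$, or has an \emph{origin} in $F$. The origin of a node of
$C$ is that node itself, and the origin of a node in a copy of $A$ or $B$ is
the node that was copied.

\begin{lem}[Restriction commutes with reduction]\label{l:restrict}
Let $F\to F'$ be a step at the nodes $x,y$, and let $X$ be a set of nodes of
$F$ that contains $x$ and $y$. Let $X'$ consist of the new nodes of $F'$ and
those with origin in $X$. Then $F|X\to F'|X'$, by the same rule at the same
nodes.
\end{lem}

\begin{proof}
Write $F=C[\lambda[A],\mu[B]]$. Deleting the nodes outside $X$ turns $C,A,B$
into a context $C_0$ with the same two slots and forests $A_0,B_0$. Then
\[
F|X=C_0\big[\lambda[A_0],\mu[B_0]\big]\qquad\text{and}\qquad
F'|X'=C_0\big[\fl H{A_0},\fl K{B_0}\big].\qedhere
\]
\end{proof}

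Call a set $Y$ of forests \emph{$s$-generated} if it is upward closed under
$\preceq$ and each of its members has a restriction in $Y$ with at most $s$
nodes. Let $\Pre(Y)$ be the set of forests that have a step into $Y$.

\begin{lem}\label{l:gen}
Let $Y$ be $s$-generated and $Z$ be $t$-generated. Then $\Pre(Y)$ is
$(s+2)$-generated, $Y\cap Z$ is $(s+t)$-generated, and $Y\cup Z$ is
$\max(s,t)$-generated.
\end{lem}

\begin{proof}
Suppose that $F|X\to G\in Y$. The two nodes of this step have the same labels
in $F$, and there too neither is an ancestor of the other. So the rule gives a
step $F\to F'$, and $G=F'|X'$ by Lemma~\ref{l:restrict}. Hence $F'\in Y$, which
shows that $\Pre(Y)$ is upward closed.

Now let $F\to F'\in Y$ be a step at $x,y$. Choose a set $D$ of at most $s$
nodes with $F'|D\in Y$. Let $X$ consist of $x$, $y$, and the origins of those
nodes of $D$ that are not new. Then $|X|\le s+2$ and $D\subseteq X'$, so
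$F|X\to F'|X'\in Y$.

If $F|X_1\in Y$ and $F|X_2\in Z$, then $F|(X_1\cup X_2)\in Y\cap Z$. This gives
the claim on intersections, and the one on unions is immediate.
\end{proof}

\subsubsection*{Step (3): Search}

\begin{thm}\label{t:ba}
\BA{} is decidable in $\E^2_d$ and $\E^2_s$, and hence in $\E^3_d$ and
$\E^3_s$.
\end{thm}

\begin{proof}
Take the system of Lemma~\ref{l:system}. Let $B_1$ be the set of forests with a
node whose label offers the barb $\alpha$, and put
\[
B_{j+1}=B_1\cap\Pre(B_j),\qquad W_0=B_k,\qquad W_{n+1}=W_0\cup\Pre(W_n).
\]
The sets $W_n$ increase, and a cluster satisfies $\Downarrow^k_\alpha$ iff it
lies in $W=\bigcup_nW_n$. Membership in $W_n$ is decidable, since a forest has
finitely many successors and they are computable. As $B_1$ is $1$-generated,
Lemma~\ref{l:gen} shows that $B_j$ is $3j$-generated and that $W_n$ is
$s_n$-generated, where $s_n=3k+2n$.

Consequently $W_{n+1}=W_n$ iff these two sets contain the same forests with at
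most $s_{n+1}$ nodes, which can be tested by enumeration. The test succeeds for
some $n$. Otherwise, pick $F_n\in W_{n+1}\setminus W_n$ for every $n$;
Theorem~\ref{t:kruskal} gives $i<j$ with $F_i\preceq F_j$, so that
$F_j\in W_{i+1}\subseteq W_j$, a contradiction. We can thus compute an $n$ with
$W_{n+1}=W_n$, and then $W=W_n$.

If a cluster lies in $W_n$, so does its restriction to some set $X$ of at most
$s_n$ nodes. Discard the copies of members of $M$ that do not meet $X$. The
result is a cluster with at most $s_n$ such copies, and it lies in $W_n$ by
upward closure. Hence \BA{} holds iff none of the finitely many clusters with
$m_1+\dots+m_q\le s_n$ belongs to $W_n$.
\end{proof}

\subsection{Undecidability of Eventual Adaptation}
Without holes behind prefixes we give up exactness, and implement the zero test
by erasure.

\begin{thm}\label{t:e2}
\EA{} is undecidable in $\E^2_s$ and in $\E^2_d$.
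\end{thm}

\begin{proof}
Take the kit
\[
\Reg_r(n)=r\big[\textstyle\prod^n\out{u_r}\big],\quad
\inc_r=\upd r{r[\bullet\parallel\out{u_r}]},\quad \dec_r=u_r,\quad
\zero_r=\upd r{r[\nil]}.
\]
Each operation is a single reduction, and (R1)--(R3) are immediate. The
encoding lies in $\E^2_s$, and again no location ever contains another, so the
two semantics agree on it. Apply Proposition~\ref{p:enc} and
Theorem~\ref{t:minsky}.
\end{proof}

\section{(Un)decidability Results for $\E^3$}\label{s:e3}

\subsection{Undecidability of Eventual Adaptation in $\E^3_d$}
Nothing can be erased in $\E^3_d$. However, an update prefix is disabled while
it lies inside its only possible target. We therefore let each unit of a
register be an update prefix.

\begin{thm}\label{t:e3d}
\EA{} is undecidable in $\E^3_d$.
\end{thm}

\begin{proof}
For each register $r$ take fresh names $c,d$, and let $T=\upd d{c[\bullet]}$.
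Take the kit
\begin{align*}
\Reg_r(n)&=r\big[\textstyle\prod^nT\parallel c[\prod^gT]\big], &
\inc_r&=\upd r{r[\bullet\parallel T]},\\
\dec_r&=\upd c{d[\bullet]}.\,\upd c{c[\bullet]}, &
\zero_r&=\upd c{\bullet}.\,\upd r{r[c[\bullet]]},
\end{align*}
where $g\ge0$ is arbitrary, and is $0$ initially. All the patterns belong to
$\E^3_d$; recall that the hole in $T$ belongs to $T$'s own prefix. A register
has no reductions on its own, since it has no location $d$. Condition (R1) is
clear.

For (R2), the first prefix of $\dec_r$ renames $c$ to $d$, and the second must
wait until a location $c$ exists again. The $g$ inner copies of $T$ cannot act,
because the only location $d$ encloses them. If $n=0$, the process is therefore
stuck. If $n>0$, exactly one of the $n$ outer copies is consumed, renaming $d$
back to $c$. The second prefix then fires without changing the register.

For (R3), the two prefixes of $\zero_r$ produce first $r[\prod^{n+g}T]$ and
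then $r[c[\prod^{n+g}T]]$, which has value $0$. Apply Proposition~\ref{p:enc}
and Theorem~\ref{t:minsky}.
\end{proof}

\subsection{Decidability of Eventual Adaptation in $\E^3_s$}
In $\E^3_s$ an update prefix has the form $\upd a{a[U]\parallel A}$, where $U$
has exactly one hole, not behind a prefix. If $U$ has a location, then the
update would increase the number of locations, and the static condition forbids
it. Otherwise $U=\bullet\parallel A'$ with $A'$ free of locations, and the
condition always holds. So an update can only turn $a[Q]$ into
$a[Q\parallel A']\parallel A$. Existing leaves never move, and it suffices to
count them by address.

The \emph{address} of a node is the word formed by the names of the locations
strictly above it, outermost first. The \emph{path} of a location is its
address followed by its name. Let $\Omega$ consist of the empty word and the
paths of the locations of $P$ and $M$.

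\begin{defi}[Net of $P$ and $M$]
The places are the nonempty words in $\Omega$ and the pairs $(w,S)$, where
$w\in\Omega$ and $S$ is a sequential subterm of $P$ or $M$. The marking
$\mk Z$ of a process $Z$ has a token in $v$ for each location with path $v$,
and a token in $(w,S)$ for each leaf $S$ with address $w$. If $A$ has no
locations, then $A@w$ has a token in $(w,S)$ for each leaf $S$ of $A$. The
initial marking is $\mk P$, and the transitions are all the instances of
\begin{align*}
&\text{(gen)} & \emptyset&\Rightarrow\mk{P_i},\\
&\text{(com)} & (w,S)+(w',S')&\Rightarrow R@w+R'@w',\\
&\text{(upd)} & (w,S)+\kappa\cdot va&\Rightarrow
R@w+A'@va+A@v+\kappa\cdot va .
\end{align*}
In (gen), $P_i\in M$. In (com), $S$ offers $(a,R)$ and $S'$ offers
$(\out a,R')$. In (upd), $S$ offers
$(\upd a{a[\bullet\parallel A']\parallel A},R)$, and $\kappa\cdot va$ denotes
$\kappa$ tokens in the place $va$, where $\kappa=2$ if $va$ is a prefix of $w$
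and $\kappa=1$ otherwise.
\end{defi}

\begin{lem}\label{l:sim}
Let $Z$ be reachable from a cluster. The markings obtained from $\mk Z$ by one
transition of type \textup{(com)} or \textup{(upd)} are exactly the markings
$\mk{Z'}$ with $Z\to Z'$.
\end{lem}

\begin{proof}
Any two distinct leaves with complementary offers can communicate, and (com)
records the result. A leaf with address $w$ is enclosed by exactly one location
with path $va$ if $va$ is a prefix of $w$, and by none otherwise. So there is a
location with path $va$ that does not enclose it iff $\mk Z(va)\ge\kappa$.
Updating any such location replaces the leaf by $R$, adds $A'$ at address $va$,
and adds $A$ at address $v$, as (upd) records.
\end{proof}

\begin{thm}\label{t:e3s}
\EA{} is decidable in $\E^3_s$.
\end{thm}

\begin{proof}
Let $V$ be the set of places $(w,S)$ such that $S$ offers the barb $\alpha$.
Then $Z$ exhibits $\alpha$ iff $\mk Z$ marks $V$. We claim that some cluster
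satisfies $\Downarrow^\omega_\alpha$ iff the net has an infinite firing
sequence that eventually avoids (gen) and visits only markings that mark $V$.
This is decidable by Lemma~\ref{l:net}.

Since $\mk{\cdot}$ turns parallel composition into addition, the markings
reached by (gen) alone are exactly those of the clusters. Lemma~\ref{l:sim}
then gives the implication from left to right. For the converse, move the
finitely many firings of (gen) to the front. They consume nothing, so the
sequence can still be fired, and its markings are unchanged from some point on.
By Lemma~\ref{l:sim}, the part after these firings lifts, step by step, to a
computation of a cluster.
\end{proof}

Theorems~\ref{t:e1}, \ref{t:ba}, \ref{t:e2}, \ref{t:e3d}, and~\ref{t:e3s}
together prove Theorem~\ref{t:main}.

\section{Related Work and Discussion}\label{s:rw}

\subsection{On the Original Proof}
The closest work is \cite{BDPZ12}, and we owe it several ideas. They include
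ordering processes by tree embedding, distinguishing static locations by their
shapes, restarting a simulation under a budget, and indexing places by
addresses. The first two kits are slight variants of its registers, and the
third builds on its idea of disabling units inside a collector location.

The main differences are these. Lemma~\ref{l:restrict} makes it unnecessary to
describe predecessors. In Lemma~\ref{l:system} shapes are merely labels, so we
need neither a syntactic characterization of the static condition nor a
translation between calculi. The clock $r_2$ is handled once, in
Lemma~\ref{l:restart}, and replaces a second kind of resource together with the
protocol that recycles it. Finally, collected units in our third kit cannot
interact at all, so faulty synchronizations with them need not be analyzed.

There is also a difference of substance. In \cite[Section~5.3]{BDPZ12}, the
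existence of an infinite final phase of a firing sequence is reduced to the
unboundedness of a place that counts the steps of that phase. Unboundedness
only provides arbitrarily long final phases, and Example~\ref{x:gap} shows that
these need not yield an infinite one. Lemma~\ref{l:net} takes the place of that
reduction; the decidability result itself stands.

\subsection{Related Work}
The increasing chain $W_n$ is the backward algorithm for well-structured
transition systems \cite{ACJT00,FS01}. Bounding witnesses so that they can be
enumerated is a familiar device in parameterized verification; see, e.g.,
\cite{AHH13}. Budgets that make losses permanent come from the study of reset
nets and lossy counter machines \cite{DFS98,May03}. Lemma~\ref{l:restart} is a
restart construction of the kind used in \cite{May03}, and is close to the
undecidability of the existence of periodic configurations of counter machines
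\cite{BCN02}. The use of nonnegative closed walks in a coverability graph is
classical; see \cite{VJ85}.

Later work on $\E$ extends the original techniques to a temporal logic
\cite{BDPZ12b}, surveys them \cite{Bra15}, or studies expressiveness
\cite{DPP15}. We know of no other proof of the classification. Coverability for
nested reset counter systems, whose trees have bounded height, is studied in
\cite{BS26}; the height of the forests of $\E^2_d$ is unbounded.

\section{Concluding Remarks}\label{s:conc}

The classification rests on three facts. When holes are not behind prefixes,
reduction commutes with restriction, which makes \BA{} decidable. When a
register can be emptied, by erasure or by enclosure, \EA{} is undecidable. When
updates can only add leaves to a fixed shape, counting by address is exact and
\EA{} is decidable. Our procedure for \BA{} is designed for a short proof
rather than for efficiency. Like the original one, it terminates by Kruskal's
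theorem, and we make no claim about its complexity.

\end{document}
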